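# The cut in the stress-stress correlator of $\phi^4$ theory, and its discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-momentum shear-stress correlator of hot, weakly coupled $\lambda\phi^4$ theory, using the full leading-order collision operator with Bose statistics. We prove that it has a cut along the entire negative imaginary frequency axis, with a real-analytic discontinuity and at most finitely many embedded poles. We find the leading behavior of the discontinuity near the origin exactly, including its coefficient. The correlator decays at late times as $(t/t_0)^{17/4}e^{-2\sqrt{t/t_0}}$, with $t_0=768\pi/\lambda^2T$. This exceeds the relaxation-time approximation by two powers of $t$.

## 1 Introduction

In second-order relativistic hydrodynamics the shear stress relaxes exponentially towards its Navier-Stokes value [1]. The relaxation time may be viewed as a coefficient in a derivative expansion [2], or as the inverse decay rate of the slowest microscopic mode [3]. The second view requires the retarded stress correlator to have an isolated pole nearest the origin. Strongly coupled holographic theories have isolated poles [4]. At weak coupling the question belongs to kinetic theory, and the simplest test case is $\lambda\phi^4$ theory [5].

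Moore [6] diagonalized the collision operator of this theory in variational bases of up to twenty functions. The poles became denser as the basis grew. He conjectured a cut on the negative imaginary axis, reaching the origin with an exponentially small discontinuity. Later calculations on momentum grids support this picture [7, 8].

There has also been analytical progress. For Boltzmann statistics, Denicol and Noronha diagonalized the covariant collision term [9]. Rocha *et al.* used their result to exhibit a cut through truncations and Trotter approximants [10]. Gavassino proved that the classical gas has relaxation rates accumulating at zero [11], and the essential spectrum can be located by treating the gain term as a compact perturbation [12] (see also [13]). But the location of the spectrum does not determine its nature, as is stressed for nonrelativistic gases in [14]. A half-line of spectrum could consist of dense poles, or be singular continuous, or have no overlap with the stress. Moreover, for massless bosons the gain term is as singular as the loss term at small momentum, so it is not a compact perturbation.

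Stretched-exponential bounds are classical for soft interactions [15]. For the stress correlator, explicit late-time laws have come from the momentum-dependent relaxation-time approximation [16, 11], which gives $t^{9/4}e^{-2\sqrt{t/t_0}}$ [11].

Here we prove Moore's conjecture for the operator he studied, and we determine the discontinuity near the origin. One consequence is that

$$
\int d^3x\,\langle T^{xy}(\mathbf x,t)T^{xy}(0)\rangle\sim\frac{\sqrt\pi\,\mathcal A\,T^5}{30\pi^2}\Big(\frac t{t_0}\Big)^{17/4}e^{-2\sqrt{t/t_0}}\qquad(t\to\infty),\tag{1.1}
$$

where

$$
t_0=\frac{768\pi}{\lambda^2T},\qquad \mathcal A=\frac14\exp\Big[-4\,\frac{\zeta(3)+\zeta'(2)}{\zeta(2)}\Big]\approx0.131 .\tag{1.2}
$$

We take the linearized Boltzmann equation as our starting point and make no further approximation.

In the next section we compute the collision kernel and establish its positivity properties. Section 3 continues the correlator through the cut, by the complex dilation method of Aguilar, Balslev and Combes [17]. Section 4 finds the discontinuity near the origin from high inverse powers of the collision operator. We close with what the results do and do not say about hydrodynamics.

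## 2 Calculation ingredients

### 2.1 Kinetic theory setup

We consider one massless real field with interaction $\lambda\phi^4/24$, and measure momenta in units of $T$. Let

$$
f_0(p)=\frac1{e^p-1},\qquad w(p)=\sqrt{f_0(1+f_0)}=\frac1{2\sinh(p/2)} .
$$

With $\delta f=w^2\chi$ and $d\Pi_k=d^3k/[(2\pi)^32k]$, the linearized Boltzmann equation is [5, 6]

$$
\begin{aligned}
w(p)^2\partial_t\chi_{\mathbf p}=-\frac{\lambda^2}{4p}\int& d\Pi_k\,d\Pi_{p'}\,d\Pi_{k'}\,(2\pi)^4\delta^4(P+K-P'-K')\\
&\times w(p)w(k)w(p')w(k')\,\big[\chi_{\mathbf p}+\chi_{\mathbf k}-\chi_{\mathbf p'}-\chi_{\mathbf k'}\big].
\end{aligned}\tag{2.1}
$$

Setting $w\chi=u(p)Y_{\ell m}(\hat{\mathbf p})/p$ gives

$$
\partial_tu=-\Gamma(\nu-K_\ell)u,\qquad \Gamma=\frac{\lambda^2T}{128\pi^3}.
$$

Here $\nu(p)$ is the loss rate and $K_\ell$ is a symmetric kernel on $L^2(\mathbb R_+,dp)$. We write $C=\nu-K_2$; Section 2.4 defines it as a positive self-adjoint operator.

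The shear stress corresponds to the vector $h(p)=p^2w(p)$. Let $\mu$ be the spectral measure of $C$ in this vector. The correlator in Eq. (1.1) is then

$$
S(t)=\frac{T^5}{30\pi^2}\int d\mu(\gamma)\,e^{-\Gamma\gamma|t|}.
$$

Up to a contact term, the retarded function is $i\omega\,\eta(\omega)$, with

$$
\eta(\omega)=\frac{T^4}{30\pi^2}\int\frac{d\mu(\gamma)}{\Gamma\gamma-i\omega}.\tag{2.2}
$$

Atoms of $\mu$ are poles of $\eta$. A density $\rho(\gamma)$ produces a jump $iT^4\rho(\gamma)/(15\pi\Gamma)$ across the axis at $\omega=-i\Gamma\gamma$.

Throughout we abbreviate $c=\zeta(2)$ and $d=4\zeta(3)$, so that $c\Gamma=1/t_0$. We will prove two statements.

**(A)** *The measure $\mu$ is the sum of $\rho(\gamma)\,d\gamma$ and at most finitely many atoms in $(0,\infty)$. The density $\rho$ is real-analytic on $(0,\infty)$ and positive except possibly at isolated points. From either side, $\eta(\omega)$ continues meromorphically across the whole negative imaginary axis.*

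**(B)** *As $x=c/\gamma\to\infty$,*

$$
\rho(\gamma)=\frac{\mathcal A}{c}\,x^{10}e^{-x}\big[1+O(x^{-1/4})\big].\tag{2.3}
$$

We write $X\lesssim Y$ for $X\le MY$, where the constant $M$ may change from line to line. We also write $\bar p=\min(p,1)$.

### 2.2 The collision kernel

Define

$$
\Delta=|p-k|,\quad E=p+k,\quad v=\hat{\mathbf p}\cdot\hat{\mathbf k},\quad s=2pk(1-v),\quad q_t^2=\Delta^2+s,\quad q_s^2=E^2-s,
$$

and

$$
m(A,B)=w\big(\tfrac{A+B}2\big)\,w\big(\tfrac{A-B}2\big)=\frac1{2[\cosh(A/2)-\cosh(B/2)]}.
$$

At total spatial momentum $q$, massless two-body phase space is $1/(8\pi q)$ times an integral over one energy. Applying this to the last three terms of Eq. (2.1) gives

$$
\begin{gathered}
K_\ell(p,k)=\int_{-1}^1dv\,P_\ell(v)\,\mathcal K,\qquad \mathcal K=\frac{\tau}{q_t}-\frac{\sigma}{2q_s},\\
\tau=\frac12\int_{q_t}^\infty m(\xi,\Delta)\,d\xi,\qquad \sigma=\int_0^{q_s}m(E,\xi)\,d\xi .
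\end{gathered}\tag{2.4}
$$

The $\tau$ term comes from $\chi_{\mathbf p'}+\chi_{\mathbf k'}$ and the $\sigma$ term from $\chi_{\mathbf k}$. Both integrals are logarithms, with expansions

$$
\tau=\sum_{n\ge1}e^{-nq_t/2}\frac{\sinh(n\Delta/2)}{n\sinh(\Delta/2)},\qquad 
\sigma=\frac{q_s/2+\sum_{n\ge1}\frac2ne^{-nE/2}\sinh(nq_s/2)}{\sinh(E/2)} .
$$

The partial waves of $e^{-nq/2}/q$ and $\sinh(nq/2)/q$ are products of modified spherical Bessel functions. For $k<p$ we therefore find that $\kappa\equiv pk\,K_2$ is

$$
\kappa(p,k)=\sum_{n\ge1}\frac{a(nk/2)}{n^2}\left[b(np/2)\,\frac{1-e^{-n\Delta}}{\sinh(\Delta/2)}-\frac{a(np/2)}{\sinh(E/2)}\right].\tag{2.5}
$$

Here

$$
b(x)=1+\frac3x+\frac3{x^2},\qquad a(x)=2xe^{-x}i_2(x)=b(-x)-e^{-2x}b(x).
$$

Since $0<i_2\le i_0$, we have $0<a(x)\le1-e^{-2x}$.

The loss term is half of the $\tau$ term evaluated on $\chi=1$. For $\ell=0$ one replaces $a$ by $1-e^{-2x}$ and $b$ by $1$. The ratio $w(k)w(\Delta)/w(p)$ equals $1+f_0(k)+f_0(\Delta)$ for $k<p$, and $f_0(\Delta)-f_0(k)$ for $k>p$. Hence

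$$
\begin{aligned}
p^2\nu=\sum_n\frac1{n^2}\Big\{&\int_0^p(1-e^{-nk})(1-e^{-n(p-k)})[1+2f_0(k)]\,dk\\
&+(1-e^{-np})\int_0^\infty(1-e^{-n\Delta})[f_0(\Delta)-f_0(\Delta+p)]\,d\Delta\Big\}.
\end{aligned}
$$

With $X=e^{-p}$ and $H_n$ the harmonic numbers, the braces evaluate to

$$
(1-X^n)\Big[p-\frac2n+H_n-\sum_{i\ge1}\frac{nX^i}{i(i+n)}\Big]+2\sum_{i\le n}\frac{1-X^i}i-2\sum_{i<n}\frac{X^i-X^n}{n-i}.
$$

Set aside the term proportional to $p$ and sum over $n$. The constant term is $\sum_n(3H_n-2/n)/n^2=4\zeta(3)$. By partial fractions, the coefficient of $X^j$ is $4(H_{j-1}-H_j)/j^2=-4/j^3$. Thus

$$
\nu(p)=\frac1p\sum_{n\ge1}\frac{1-e^{-np}}{n^2}\Big(1+\frac4{np}\Big)=\frac cp+\frac d{p^2}+O(e^{-p}/p),\tag{2.6}
$$

where the second form applies at large $p$. This rate is the massless limit of the two-loop quasiparticle width studied in [5, 18].

Each summand decreases with $p$. So $p\nu$ falls from $4c$ to $c$, and $-p\nu'\ge\nu$.

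### 2.3 Estimates for the kernel

We first allow a complex rescaling of the momenta by $z$, with $|z-1|\le\frac12$. We have $|a(zx)|\lesssim\bar x^3$ and $|b(zx)|\lesssim\bar x^{-2}$, and also

$$
\sum_nn^{-2}\min(1,nk)\min(1,n\Delta)\lesssim\bar k^{1/4}\bar\Delta^{3/4}.
$$

Using these in both terms of Eq. (2.5) gives

$$
|\kappa(zp,zk)|\lesssim(\bar k/\bar\Delta)^{1/4}e^{-\Delta/4}\qquad(k<p).\tag{2.7}
$$

Recall Schur's test: a symmetric kernel $J$ has norm at most $M$ if $\int|J(p,k)|g(k)\,dk\le Mg(p)$ for some $g>0$. With $g=\bar p^{-1/2}$, it shows that $\kappa(zp,zk)/\sqrt{\bar p\bar k}$ is a bounded operator on $L^2$, analytic in $z$. It remains bounded when the kernel is multiplied by $e^{\Delta/8}$.

For real momenta $k<p$ we need two sharper statements:

$$
\begin{gathered}
|\kappa|\lesssim\bar k\,e^{-\Delta/2}\quad(\Delta\ge1),\qquad \kappa=\kappa_0(\Delta)[1+O(1/k)]\quad(k\ge1),\\
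\kappa_0(\Delta)=\frac{c-\mathrm{Li}_2(e^{-\Delta})}{\sinh(\Delta/2)} .
\end{gathered}\tag{2.8}
$$

The first follows from $\sum_na(nk/2)/n^2\lesssim\bar k$. For the second, $a$ and $b$ are $1+O(1/x)$, and the last term of Eq. (2.5) is $O(e^{-k}\kappa_0)$.

It is convenient to divide out $h$, as in Doob's transformation. We write $C(hF)=h\,\mathcal LF$, where

$$
\mathcal LF(p)=\nu(p)F(p)-\int_0^\infty Q(p,k)F(k)\,dk,\qquad Q(p,k)=\frac k{p^3}\,\frac{w(k)}{w(p)}\,\kappa(p,k).
$$

Define $Q_0$ and $r$ by

$$
Q_0(y)=e^{y/2}\kappa_0(|y|)=2c\,\mathbf 1_{y>0}+r(y).
$$

The remainder $r$ is nonnegative. It has a logarithmic singularity at $y=0$ and is $O(e^{-|y|})$ at large $|y|$. For $p\ge2$ and all $k$, Eq. (2.8) gives

$$
\big|p^3Q(p,k)-k\,Q_0(p-k)\big|\lesssim(1+k/p)\,Q_0(p-k).\tag{2.9}
$$

Consequently, for $p\ge2$,

$$
\begin{gathered}
\mathcal LF=\Big(\frac cp+\frac d{p^2}\Big)F(p)-\frac{2c}{p^3}\int_0^pkF(k)\,dk-\frac1{p^2}\int_0^\infty r(p-k)F(k)\,dk+\mathcal E,\\
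|\mathcal E|\lesssim\frac1{p^3}\Big[|F(p)|+\int_0^p|F|\,dk+\int_0^\infty(1+|p-k|)\,r(p-k)\,|F(k)|\,dk\Big].
\end{gathered}\tag{2.10}
$$

### 2.4 Positivity

Although $P_2$ changes sign, the kernel satisfies $0\le K_2<K_1$ pointwise. This will give us a maximum principle.

For the first inequality, note that $(1-e^{-n\Delta})/(1-e^{-\Delta})$ is nonincreasing in $\Delta$. Since $\Delta<p<E$,

$$
\frac{1-e^{-n\Delta}}{\sinh(\Delta/2)}\ge2e^{-\Delta/2}\,\frac{1-e^{-np}}{1-e^{-p}}\ge\frac{a(np/2)}{\sinh(E/2)} .
$$

As $b\ge1$, every term of Eq. (2.5) is nonnegative.

For the second inequality we show that $\mathcal K$ increases with $v$. From Eq. (2.4),

$$
-\partial_s\frac\tau{q_t}=\frac\tau{2q_t^3}+\frac{m(q_t,\Delta)}{4q_t^2},\qquad 
-\partial_s\frac\sigma{2q_s}=\frac{m(E,q_s)-\sigma/q_s}{4q_s^2}.
$$

In the second expression, $\sigma/q_s\ge m(E,0)$ and

$$
1-\frac{m(E,0)}{m(E,q_s)}=\frac{\sinh^2(q_s/4)}{\sinh^2(E/4)}\le\frac{q_s^2}{E^2}.
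$$

So that expression is at most $m(E,q_s)/4E^2$.

The pairs $(E\pm q_s)/2$ and $(q_t\pm\Delta)/2$ both have product $s/4$. The first pair is more widely spread, because $E\ge q_t$. Since $\ln w(e^y)$ is concave in $y$, we get $m(E,q_s)\le m(q_t,\Delta)$. Therefore $\partial_v\mathcal K\ge pk\,\tau/q_t^3$, and integration by parts gives

$$
K_1-K_2=\frac12\int_{-1}^1(1-v)^2(1+v)\,\partial_v\mathcal K\,dv>0 .\tag{2.11}
$$

Momentum conservation says that $K_1h=\nu h$. Hence

$$
\mathcal LF=VF+\int Q(p,k)[F(p)-F(k)]\,dk,\qquad V=\frac{(K_1-K_2)h}h>0 .\tag{2.12}
$$

Take $p$ in any fixed interval $(0,p_1]$, and keep only $p\le k\le2p$ and $v\le0$ in Eq. (2.11). There $q_t$ is comparable to $p$ and $\tau\gtrsim1/p$. It follows that

$$
V(p)\gtrsim1/p\qquad(p\le p_1).\tag{2.13}
$$

We also have

$$
\int Q(p,k)\,e^{\alpha(k-p)}\,dk\lesssim1/p\qquad(p>0,\ 0\le\alpha\le\tfrac78).\tag{2.14}
$$

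For $p\ge2$ this follows from Eq. (2.9). For $p\le2$, use $\int Q\,dk\le\nu$ on $k\le3$, and $Q\lesssim ke^{-k}/p$ on $k\ge3$.

Now fix $\beta>0$. At large $p$, Eq. (2.10) gives $\mathcal L(1+p)^\beta\sim c\beta p^{\beta-1}/(\beta+2)$. At bounded $p$, Eq. (2.14) gives $\mathcal L(1+p)^\beta\ge-M/p$. By Eq. (2.13), adding a large enough constant repairs the sign:

$$
G_\beta=(1+p)^\beta+M_\beta,\qquad \mathcal LG_\beta\gtrsim(1+p)^{\beta-1}+1/p .\tag{2.15}
$$

In particular $\mathcal LG_1\gtrsim\nu G_1$. Schur's test with $g=\sqrt\nu\,hG_1$ then gives

$$
\|\nu^{-1/2}K_2\,\nu^{-1/2}\|<1 .\tag{2.16}
$$

Thus the quadratic form of $C$ is closed on the domain of $p^{-1/2}$ and defines a self-adjoint operator. It satisfies $C\ge\delta/p$ for some $\delta>0$, and so has no zero mode.

Furthermore $\mathcal L^{-1}=\sum_n(\nu^{-1}Q)^n\nu^{-1}$, and the series converges in the norm $\|\sqrt\nu\,hF\|$. Iterating the inequality $\Psi\ge\nu^{-1}|g|+\nu^{-1}Q\Psi$ gives the comparison principle

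$$
\Psi\ge0\ \text{ and }\ \mathcal L\Psi\ge|g|\quad\Longrightarrow\quad|\mathcal L^{-1}g|\le\Psi .\tag{2.17}
$$

All our sources $g$ will be $O(1/p)$ at the origin and of polynomial growth, so the series applies to them.

## 3 Continuation through the cut

### 3.1 Rotating the momentum

For real $\theta$, let $z=e^\theta$ and $f_\theta(p)=z^{1/2}f(zp)$. This unitary map takes $C$ to

$$
C_\theta=p^{-1/2}W_\theta\,p^{-1/2},\qquad W_\theta=p\,\nu_\theta-\frac{\kappa(zp,zk)}{z\sqrt{pk}},\qquad \nu_\theta(p)=\nu(zp).
$$

By Eqs. (2.6) and (2.7), $W_\theta$ is bounded and analytic for small complex $\theta$. Since $W_0\ge\delta$, we have $\operatorname{Re}W_\theta\ge\delta/2$ for $|\theta|\le\theta_0$, with $\theta_0$ small.

Take $\theta=i\vartheta$ with $\vartheta>0$ small. The function $p\,\nu(zp)$ is bounded uniformly in $p$ and $z$. Cauchy's estimate and $-p\nu'\ge\nu$ therefore give

$$
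|\nu_\theta-\nu|\lesssim\vartheta\nu,\qquad \operatorname{Im}\nu_\theta\le-\vartheta\nu/2 .\tag{3.1}
$$

So $\nu_\theta$ takes values in a closed wedge $\mathcal W=\{-M\vartheta\le\arg\gamma\le-\vartheta/4\}$, which lies below the positive axis.

Consider the bounded operators

$$
\mathcal T(\gamma)=(1+p)^{-1/2}(W_\theta-\gamma p)(1+p)^{-1/2}.
$$

When $\mathcal T(\gamma)$ is invertible, multiplying its inverse on both sides by $\sqrt{p/(1+p)}$ gives $(C_\theta-\gamma)^{-1}$.

We claim that $\mathcal T(\gamma)$ is Fredholm for $\gamma\notin\mathcal W$. Choose $\epsilon<\delta/(2|\gamma|)$ and split $L^2$ at $p=\epsilon$.

- The block on $(0,\epsilon)$ has strictly positive real part, so it is invertible. This block contains the non-compact part of the gain term.
- On $(\epsilon,\infty)$, the multiplier $p(\nu_\theta-\gamma)/(1+p)$ is bounded away from zero.
- The rest of the kernel is Hilbert-Schmidt, by Eq. (2.7).

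This proves the claim. For $\gamma<0$, the whole operator has strictly positive real part and is invertible.

An analytic family of Fredholm operators on a connected open set has a meromorphic inverse if it is invertible at one point [19]. So $(C_\theta-\gamma)^{-1}$ is meromorphic outside $\mathcal W$.

Now let $f$ be any vector for which $f_\theta$ is analytic in $\theta$; the stress vector $h$ is one. Then

$$
\langle f,(C-\gamma)^{-1}f\rangle=\langle f_{\bar\theta},(C_\theta-\gamma)^{-1}f_\theta\rangle .\tag{3.2}
$$

For $\gamma<0$ and real $\theta$ this is unitarity. It extends by analyticity, first in $\theta$ and then to $\operatorname{Im}\gamma>0$.

The right side continues meromorphically across $(0,\infty)$. Its real poles are simple, because the left side is $O(1/\operatorname{Im}\gamma)$. By Stieltjes inversion, the spectral measure of $f$ consists of atoms at these poles and a real-analytic density. Away from the poles the density is

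$$
\rho_f(\gamma)=\frac1\pi\operatorname{Im}\langle f_{\bar\theta},(C_\theta-\gamma)^{-1}f_\theta\rangle .\tag{3.3}
$$

Continuation from the other side follows by complex conjugation.

### 3.2 Small and large rates

The poles could still accumulate at $\gamma=0$ or $\gamma=\infty$. We now exclude both possibilities.

For small $\gamma>0$, let $D=\nu_\theta-\gamma$. By Eq. (3.1), $|D|\gtrsim\vartheta\max(\nu,\gamma)$. Write the gain term of $C_\theta$ as $\varpi\hat K_\theta\varpi$, with $\varpi=\bar p^{1/2}/p$. The operator $\hat K_\theta$ is bounded and analytic by Section 2.3, and $\varpi^2\lesssim\nu/(1+p)\lesssim\nu^2$. With $Y=\varpi^2/D$,

$$
(C_\theta-\gamma)^{-1}=D^{-1}+D^{-1}\varpi\,\hat K_\theta(1-Y\hat K_\theta)^{-1}\varpi D^{-1}.
$$

We have

$$
\Big|Y-\frac{\varpi^2}\nu\Big|\lesssim\vartheta+\frac{\varpi^2\gamma}{\nu|D|}\lesssim\vartheta+\frac\gamma\vartheta .
$$

The operator $(\varpi^2/\nu)\hat K_0$ has the same nonzero spectrum as the operator in Eq. (2.16), so $1-(\varpi^2/\nu)\hat K_0$ is invertible. Hence $(1-Y\hat K_\theta)^{-1}$ is uniformly bounded when $\vartheta$ and $\gamma/\vartheta$ are small. Also $|\varpi/D|\lesssim1/\vartheta$.

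We conclude that there is an $\epsilon_0>0$ such that, for $0<\vartheta\le\epsilon_0$ and $0<\gamma\le\epsilon_0\vartheta$,

$$
\|(C_\theta-\gamma)^{-1}-D^{-1}\|\lesssim\vartheta^{-2},\qquad \|(C_\theta-\gamma)^{-1}\|\lesssim(\vartheta\gamma)^{-1}.\tag{3.4}
$$

In particular there are no poles at small positive $\gamma$.

For large $\gamma$ we fix $\vartheta$ and use scale invariance at small momentum. As $p\to0$, $zp\,\nu(zp)\to4c$. At fixed $x=k/p$, the kernel $\kappa(zp,zpx)$ also tends to a limit independent of $z$. This follows by dominated convergence in Eq. (2.4), because $\xi w(\xi)\to1$ and $|w(\xi)|\le1/\operatorname{Re}\xi$.

By Schur's test, the kernel part of $zW_\theta-W_0$ restricted to $(0,\epsilon)$ has norm at most

$$
2\int_0^1\frac{dx}x\,\sup_{p\le\epsilon}|\kappa(zp,zpx)-\kappa(p,px)| .
$$

This tends to zero with $\epsilon$, since Eq. (2.7) supplies an integrable majorant. So for every $\epsilon'>0$,

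$$
|\langle g,(zW_\theta-W_0)g\rangle|\le\epsilon'\|g\|^2+M_{\epsilon'}\langle g,pg\rangle .
$$

At a pole $\gamma>0$ there is a nonzero $g$ with $W_\theta g=\gamma pg$ and $\langle g,pg\rangle<\infty$. Taking real parts gives $\delta\|g\|^2\le2\gamma\langle g,pg\rangle$. Multiplying instead by $z$ and taking imaginary parts gives

$$
\gamma\sin\vartheta\le2\epsilon'\gamma/\delta+M_{\epsilon'} .
$$

For small $\epsilon'$ this bounds $\gamma$.

There are therefore finitely many atoms. To finish the proof of (A) we need only that the analytic function $\rho$ is not identically zero. That will follow from (B).

## 4 The end of the cut

### 4.1 Example: pure fragmentation

A hard particle that scatters off the bath shares its energy between two nearly collinear daughters. The leading terms of Eq. (2.10) describe this process:

$$
\mathcal L_0F=\frac{2c}{p^3}\int_0^pk\,[F(p)-F(k)]\,dk .
$$

This is a linear fragmentation equation in the shattering regime [20]. It acts on powers as $\mathcal L_0p^j=cj\,p^{j-1}/(j+2)$, so

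$$
\mathcal L_0^{-j}1=A_jp^j,\qquad A_j=\frac{(j+1)(j+2)}{2c^j}.\tag{4.1}
$$

The loss term alone would give $A_j=c^{-j}$. The additional factor of $j^2$ will change the power in the late-time tail.

The function $hp^j$ is peaked at $p\approx2j$. There the $1/p^2$ terms in Eq. (2.10) are a relative correction of order $1/j$ per step, so over $j$ steps they matter at order one. To include them, define for $0\le s\le\frac78$

$$
\hat r(s)=\int_{-\infty}^\infty r(y)e^{-sy}\,dy,\qquad \Theta(s)=\frac1c\int_0^s[\hat r(s')-d]\,ds' .
$$

We extend $\Theta$ to a smooth function that is constant for $s\ge1$. Our approximation to $F_j=\mathcal L^{-j}1$ is

$$
\tilde F_j(p)=A_j\,p^j\,e^{\Theta(j/p)}.
$$

### 4.2 Inverse powers of the collision operator

We now show that, for large integers $N$,

$$
\varphi\equiv\frac{C^{-N}h}{A_Ne^{\Theta(1/2)}}=\varphi_0+\delta\varphi,\qquad \varphi_0=p^{N+2}e^{-p/2},\qquad \|\delta\varphi\|\lesssim N^{-1/2}\|\varphi_0\| .\tag{4.2}
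$$

All constants below are independent of $N$ and of $j\le N$.

**An envelope for the error.** Put $p_*=4N/3$ and

$$
R(p)=\begin{cases}p,&p\ge p_*,\\ p_*e^{p/p_*-1},&p\le p_*,\end{cases}\qquad \Psi_j=R^j+M_1R(0)^j .
$$

Then $R\ge\max(p,p_*/e)$. Since $\ln R$ is concave,

$$
R(k)^j\le R(p)^je^{\alpha(k-p)},\qquad \alpha=\frac j{\max(p,p_*)}\le\frac34 .\tag{4.3}
$$

We claim that $M_1$ and $j_0\ge6$ can be chosen so that, for $j_0<j\le N$ and all $p$,

$$
\mathcal L\Psi_j\ge c\Big(1-\frac2j-\frac M{j^2}-\frac MN\Big)\Psi_{j-1},\qquad \mathcal L\Psi_j\gtrsim\Big(1+\frac1p\Big)\Psi_{j-1}.\tag{4.4}
$$

First apply Eq. (2.12) to $e^{\alpha p}$ and use Eq. (2.9). At large $p$, the range $p/2<k<p$ contributes at least a constant times $\min(\alpha,1/p)\,e^{\alpha p}$. The only negative contribution comes from $k>p$, and it is $O(\alpha/p^2)\,e^{\alpha p}$. So there is a fixed $p_1\ge2$ such that

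$$
\mathcal Le^{\alpha p}\gtrsim\min(\alpha,1/p)\,e^{\alpha p}\qquad(p\ge p_1,\ 0<\alpha\le\tfrac34).\tag{4.5}
$$

We treat three ranges of $p$ in turn, fixing the constants as we go.

For $p\le p_1$, Eqs. (4.3) and (2.14) give $\mathcal LR^j\ge-MR(0)^j/p$. By Eq. (2.13) we can fix $M_1$ so that

$$
\mathcal L\Psi_j\ge R(0)^j/p\gtrsim N\Psi_{j-1}/p .
$$

Both inequalities of Eq. (4.4) follow for large $N$. For $p\ge p_1$ the second inequality follows from the first, so we need only the first.

For $p_1\le p\le\epsilon p_*$, Eqs. (4.3) and (4.5) give

$$
\mathcal L\Psi_j\ge\mathcal LR^j\gtrsim\min(j,1/\epsilon)\,R^{j-1}.
$$

We fix $\epsilon$ small and take $j_0$ large. Then $\mathcal L\Psi_j\ge c(1+M_1)R^{j-1}\ge c\Psi_{j-1}$.

For $p\ge\epsilon p_*$, put $x=\min(1,p/p_*)$. Then $\alpha p=jx$ and $R/p=e^{x-1}/x\ge1+(1-x)^2/2$. Equations (2.10) and (4.3) give

$$
\frac{\mathcal LR^j}{cR^{j-1}}\ge\frac Rp\Big[1-\frac2{jx}-\frac MN\Big].
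$$

For large $j_0$ and $N$ the bracket exceeds $\frac12$. The right side is then at least

$$
1-\frac2j-\frac MN-\frac{2(1-x)}{j\epsilon}+\frac{(1-x)^2}4\ \ge\ 1-\frac2j-\frac MN-\frac4{(j\epsilon)^2}.
$$

In this range $\Psi_{j-1}\le(1+M_1e^{-\epsilon(j-1)})R^{j-1}$, which costs a further relative $O(j^{-2})$. This proves Eq. (4.4). We enlarge $j_0$ if necessary so that its parenthesis exceeds $\frac12$.

**The residual.** Next we show that, for $j_0<j\le N$,

$$
|\mathcal L\tilde F_j-\tilde F_{j-1}|\lesssim\frac{A_j}{jN}\Big(1+\frac1p\Big)\Psi_{j-1}.\tag{4.6}
$$

Let $p_j=8j/7$, and first take $p\ge p_j$, so that $s=j/p\le\frac78$. Since $\Theta$ is bounded and Lipschitz,

$$
\frac{\tilde F_j(k)}{\tilde F_j(p)}=\Big(\frac kp\Big)^j\Big[1+O\Big(\frac{j|p-k|}{pk}\Big)\Big],
$$

and the bracket is bounded. Integrating,

$$
\frac{2c}{p^2}\int_0^pk\,\tilde F_j(k)\,dk=\tilde F_j(p)\Big[\frac{2c}{j+2}+O\Big(\frac1{jp}\Big)\Big].
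$$

For $y=p-k$ we have $0\le e^{-sy}-(k/p)^j\lesssim e^{-sy}y^2/p$, and $|\Theta(j/k)-\Theta(s)|\lesssim|y|/p$. Both bounds follow by Taylor expansion for $|y|\le p/2$ and are immediate otherwise. Hence

$$
\int_0^\infty r(p-k)\tilde F_j(k)\,dk=\tilde F_j(p)\,[\hat r(s)+O(1/p)].
$$

The term $\mathcal E$ in Eq. (2.10) is $O(\tilde F_j(p)/jp^2)$. Using $c\Theta'=\hat r-d$ and $cA_jj/(j+2)=A_{j-1}$, we obtain

$$
\mathcal L\tilde F_j=A_{j-1}\,p^{j-1}e^{\Theta(s)}\Big[1-\frac{\Theta'(s)}p+O\Big(\frac1{jp}\Big)\Big].
$$

The function $\tilde F_{j-1}=A_{j-1}p^{j-1}e^{\Theta(s-1/p)}$ has the same expansion. The difference is $O(A_jp^{j-2}/j)$, and $p^{j-2}\lesssim\Psi_{j-1}/N$. So Eq. (4.6) holds in this range.

For $p\le p_j$ both terms are separately small. We have $k^j\le p_j^{\,j}e^{7(k-p_j)/8}$ for every $k$, so Eq. (2.14) gives

$$
|\mathcal L\tilde F_j|+\tilde F_{j-1}\lesssim\frac{A_j}p\,p_j^{\,j}e^{7(p-p_j)/8}\le\frac{A_j}p\,\big(x_je^{1-x_j}\big)^jR(p)^j,\qquad x_j=\frac{p_j}{p_*}=\frac{6j}{7N}.
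$$

The factor $(x_je^{1-x_j})^j$ is $O(N^{-3})$. Indeed, it is at most $(3/\sqrt N)^6$ for $6\le j\le\sqrt N$, and at most $0.99^{\sqrt N}$ for $j\ge\sqrt N$. Since $R\lesssim N$ here, Eq. (4.6) follows.

**Iteration.** For $1\le j\le j_0$, Eqs. (2.10) and (2.14) show that

$$
|\mathcal L(A_jp^j)-A_{j-1}p^{j-1}|\lesssim(1+p)^{j-2}+1/p .
$$

Induction with the comparison function $G_{j-1/2}$ of Eq. (2.15) gives $|F_j-A_jp^j|\lesssim(1+p)^{j-1/2}$. Also $|\tilde F_j-A_jp^j|\lesssim p^{j-1}$. The bound

$$
|F_j-\tilde F_j|\le\varepsilon_jA_j\Psi_j
$$

therefore holds at $j=j_0$ with $\varepsilon_{j_0}\lesssim N^{-1/2}$.

For larger $j$ we use

$$
F_j-\tilde F_j=\mathcal L^{-1}\big[(F_{j-1}-\tilde F_{j-1})-(\mathcal L\tilde F_j-\tilde F_{j-1})\big].
$$

By Eqs. (2.17), (4.4) and (4.6), the bound propagates with

$$
\varepsilon_j=\frac{j/(j+2)}{1-2/j-M/j^2-M/N}\,\varepsilon_{j-1}+O\Big(\frac1{jN}\Big).
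$$

The multiplier is $1+O(j^{-2}+N^{-1})$, so its product over $j\le N$ is bounded. Thus $\varepsilon_N\lesssim N^{-1/2}+(\ln N)/N\lesssim N^{-1/2}$.

Finally we pass to $L^2$. Above $p_*$ we have $h\Psi_N\lesssim\varphi_0$, and below it $h\Psi_N\lesssim\varphi_0(p_*)\,e^{(p-p_*)/4}$. Since $\varphi_0$ is increasing on $[p_*,p_*+1]$, it follows that $\|h\Psi_N\|\lesssim\|\varphi_0\|$.

The normalized weight $\varphi_0^2$ has mean and variance $2N+5$, and $|\Theta(N/p)-\Theta(\frac12)|\lesssim|p-2N|/N$. So replacing $\Theta(N/p)$ by $\Theta(\frac12)$, and $w$ by $e^{-p/2}$, costs a relative $O(N^{-1/2})$ in norm. This proves Eq. (4.2).

### 4.3 Application: shear correlator

Equation (4.2) controls a norm, whereas (B) is a pointwise statement about the density. Dilation analyticity connects the two.

We first need a crude bound on the dilated vectors. By Section 2.3, $e^{\alpha p}W_\theta e^{-\alpha p}$ is norm-continuous near $\alpha=\theta=0$. After decreasing $\theta_0$, it has a uniformly bounded inverse for $|\theta|\le\theta_0$ and $0\le\alpha\le\alpha_0$, for some $\alpha_0<\frac18$. Since $C_\theta^{-1}=p^{1/2}W_\theta^{-1}p^{1/2}$,

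$$
\|e^{(\alpha-\epsilon)p}\,C_\theta^{-1}e^{-\alpha p}\|\lesssim1/\epsilon\qquad(0<\epsilon\le\alpha\le\alpha_0).
$$

Apply this $N$ times with $\epsilon=\alpha_0/N$, starting from $e^{\alpha_0p}h_\theta\in L^2$. We find that $C_\theta^{-N}h_\theta$ is analytic in $\theta$, with norm at most $(MN)^N$.

Moreover $\|\varphi_0\|^2=(2N+4)!$ and

$$
\|(\varphi_0)_{i\vartheta}\|=(\cos\vartheta)^{-N-5/2}\|\varphi_0\| .\tag{4.7}
$$

Real dilations are unitary, so these norms depend only on $\operatorname{Im}\theta$. Hence $\|\delta\varphi_\theta\|\le M^N\|\varphi_0\|$ throughout the strip $|\operatorname{Im}\theta|\le\theta_0/2$. Hadamard's three-lines theorem, combined with Eq. (4.2), now gives

$$
\|\delta\varphi_{\pm i\vartheta}\|\lesssim N^{-1/2}\|\varphi_0\|\qquad\text{for }\vartheta=O(1/N).\tag{4.8}
$$

Given a small $\gamma$, put $x=c/\gamma$ and choose $N=\lfloor x/2\rfloor$. We use Eqs. (3.3) and (3.4) twice, with different angles.

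For $\delta\varphi$ we take $\vartheta=\gamma/\epsilon_0$. Then Eq. (4.8) gives

$$
\rho_{\delta\varphi}(\gamma)\lesssim N\|\varphi_0\|^2 .
$$

For $\varphi_0$ we take $\vartheta=N^{-1/2}$, so that the factor in Eq. (4.7) is bounded. The $D^{-1}$ term yields the spectral density of multiplication by $\nu$, by Eq. (3.2) for that operator. Thus

$$
\rho_{\varphi_0}(\gamma)=\frac{\varphi_0(p_\gamma)^2}{|\nu'(p_\gamma)|}+O\big(N\|\varphi_0\|^2\big),\qquad \nu(p_\gamma)=\gamma .
$$

By Eq. (2.6), $p_\gamma=x+d/c+O(1/x)$. By Stirling's formula, the first term is comparable to $N^{3/2}\|\varphi_0\|^2$.

The quantity $\sqrt{\rho_f(\gamma)}$ is a seminorm in $f$, being a limit of rescaled norms of spectral projections of $f$. Therefore

$$
\rho_\varphi(\gamma)=\frac{\varphi_0(p_\gamma)^2}{|\nu'(p_\gamma)|}\,\big[1+O(N^{-1/4})\big].
$$

The spectral theorem gives $\rho(\gamma)=\gamma^{2N}A_N^2e^{2\Theta(1/2)}\rho_\varphi(\gamma)$. Up to relative errors $O(1/x)$,

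$$
\gamma^{2N}A_N^2=\frac{x^{4-2N}}{64},\qquad \varphi_0(p_\gamma)^2=x^{2N+4}e^{-x},\qquad |\nu'(p_\gamma)|=\frac c{x^2}.
$$

We obtain Eq. (2.3), with $\mathcal A=e^{2\Theta(1/2)}/64$.

It remains to evaluate this constant. Fold the negative $y$ axis onto the positive one, using $r(-y)=e^{-y}Q_0(y)$ for $y>0$. Then

$$
\begin{aligned}
c\,\Theta(\tfrac12)+\frac d2&=\int_{-\infty}^\infty r(y)\,\frac{1-e^{-y/2}}y\,dy=2\int_0^\infty\frac{c\,e^{-y/2}-\mathrm{Li}_2(e^{-y})}y\,dy\\
&=2\sum_{n\ge1}\frac{\ln2n}{n^2}=2c\ln2-2\zeta'(2).
\end{aligned}
$$

This gives the value of $\mathcal A$ in Eq. (1.2). The proofs of (B) and (A) are complete.

Two consequences follow from $\rho\,|d\gamma|\sim\mathcal A\,x^8e^{-x}dx$. Rates bounded away from zero, including all atoms, contribute only exponentially decaying terms to $S(t)$. The rest is governed by

$$
\int_0^\infty x^8e^{-x-t/(xt_0)}\,dx\sim\sqrt\pi\,(t/t_0)^{17/4}e^{-2\sqrt{t/t_0}},
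$$

which proves Eq. (1.1).

Likewise $\int\gamma^{-n}d\mu\sim\mathcal A\,(n+8)!/c^n$. The coefficients of the derivative expansion $\eta(\omega)\simeq\sum_n\eta_n(i\omega t_0)^n$ therefore obey

$$
\eta_n\sim\frac{\mathcal A\,T^4t_0}{30\pi^2}\,(n+9)!\qquad(n\to\infty).\tag{4.9}
$$

## 5 Discussion

In leading-order kinetic theory, the stress correlator of $\lambda\phi^4$ theory has a cut on the whole negative imaginary axis. The discontinuity is analytic, and near the origin it is strictly positive and free of poles. There is thus no slowest pole from which to read off a microscopic relaxation time. The hydrodynamic coefficients all exist, but by Eq. (4.9) their series has zero radius of convergence.

The relaxation-time approximation captures the exponential in Eq. (2.3) but not the power. Keeping only the exact loss term would give $\rho\sim e^{-d/c}x^6e^{-x}/c$, which is too small by a factor proportional to $x^4$. The reason is that a scattering does not erase the stress of a hard particle. Its daughters carry the stress until they reach thermal momenta. This supplies the factor $j^2$ in Eq. (4.1), which enters the spectral weight squared.

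Equation (2.3) describes the far end of the cut only. Integrated over all rates it would give $8!\,\mathcal A\approx5300$, whereas the total weight is $\|h\|^2=4\pi^4/15\approx26$. It should not be used at the rates that dominate the viscosity.

Our statements also take $\lambda\to0$ first, at fixed $\omega t_0$ or $t/t_0$. At finite coupling, the thermal mass modifies the soft modes that carry the largest rates. Hydrodynamic fluctuations add a power-law tail [21], which is higher order in $\lambda$ but eventually overtakes Eq. (1.1).

We have not excluded a finite number of poles embedded in the cut away from the origin, nor isolated zeros of the discontinuity. Neither would affect Eqs. (1.1), (2.3) or (4.9). We have not treated nonzero wave number, where streaming mixes the partial waves and the positivity of Section 2.4 is lost. Nor do the results carry over to gauge theories, where the hard-particle rate does not fall as $1/p$; recent numerical work finds a gap in pure-glue QCD [8].
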